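# Smale flows on S²×S¹ from Heegaard diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of de Rezende, Ledesma and Manzoli Neto characterizing the Lyapunov graphs of Smale flows on S²×S¹. Necessity reduces to one homological inequality. For sufficiency we describe all saddle blocks by one family of Heegaard diagrams, and obtain the subshifts by cancelling singularities in pairs. The classification on S³ is not used; it follows from the same argument.

## 1. Introduction

Homology has coefficients in F₂, and b₁ denotes dim H₁.

A *Smale flow* on a closed 3-manifold is a smooth flow whose chain recurrent set is hyperbolic and at most one-dimensional, and whose stable and unstable manifolds meet transversally. By [S, B], the chain recurrent set is a finite union of *basic sets*. Each is one of the following:

- a singularity of index r (the dimension of its unstable manifold);
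- an attracting or repelling closed orbit;
- a saddle set topologically equivalent to the suspended subshift of an irreducible non-negative integer matrix A.

We call the last kind a *subshift* and put k = dim ker(I−A mod 2). A saddle closed orbit is the case A = (1).

A *Lyapunov function* is a smooth function that is constant on each basic set, takes distinct values on distinct basic sets, and has negative derivative along the flow elsewhere. Collapsing the components of its level sets gives the *Lyapunov graph*. Vertices are labelled by basic sets, up to topological equivalence. Edges are oriented by the flow and weighted by the genus of the level surface.

An *abstract Lyapunov graph* L is a finite connected oriented graph without oriented cycles, carrying such labels and weights. It is *realized* on M if it is a Lyapunov graph of a Smale flow on M. At a vertex, e⁺ and e⁻ are the numbers of incoming and outgoing edges, and G⁺ and G⁻ are their total weights.

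**Theorem 1** (de Rezende, Ledesma, Manzoli Neto [RLM]). *L is realized on S²×S¹ if and only if the following hold.*

1. *The sinks (sources) are the vertices labelled by a singularity of index 0 (index 3) or by an attracting (repelling) orbit. Each has exactly one edge.*
2. *A singularity of index 2 has 1 ≤ e⁺ ≤ 2 and e⁻ = 1. One of index 1 has 1 ≤ e⁻ ≤ 2 and e⁺ = 1.*
3. *Consider these conditions at a subshift vertex:*

   (I) k+1−G⁻ ≤ e⁺ ≤ k+1 and k+1−G⁺ ≤ e⁻ ≤ k+1;

   (E) e⁺ = k−G⁻ and e⁻ = k−G⁺.

   *Either b₁(L) = 1 and all subshift vertices satisfy (I), or b₁(L) = 0, at most one satisfies (E), and the others satisfy (I). In the second case, if none satisfies (E), some edge has positive weight.*
4. *The number e⁺−e⁻−G⁺+G⁻ is (−1)ʳ at a singularity of index r, and 0 at every other vertex.*

### Previous work

Franks [F2] introduced Lyapunov graphs and characterized those of nonsingular Smale flows on S³. De Rezende [R] allowed singularities on S³, and Yu [Y] treated nonsingular flows on S²×S¹. Chen [Ch] recently treated nonsingular Morse–Smale flows on S²×S¹, with finer labels.

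The only proof of Theorem 1 that I know is the one in [RLM]. For necessity it studies separating, nonseparating and π₁-trivial surfaces and "manifolds of handlebody type", and then derives the inequalities in four separate propositions. For sufficiency it uses the theorem of [R] and the round handle constructions inside its proof. It then adds a special round handle, builds a connected cross-section, and deforms the return map.

### What is new

- One inequality, valid in every closed orientable 3-manifold, replaces the case analysis for necessity (§3).
- One family of diagrams gives all saddle blocks, including the exceptional block (E) (§4).
- An explicit vector field turns a diagram with intersection matrix I+N into a block for the subshift of N (§5). This replaces the round handle constructions of both [R] and [RLM].

The transversality of the assembled flow, left implicit in [RLM], is proved in §6.

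Several ideas are borrowed. Lemma 6 and the use of finger moves are due to Franks [F2]. Blocks with handlebody complements, and cutting the cycle of L, appear in [R, Y, RLM]. The cancellation is the classical one of Morse theory [M, §5]. That the disappearance of two saddles can create a suspended shift goes back to Shilnikov [Sh].

### What is quoted

Besides textbook topology and the linear horseshoe, we use two general results. Both are also used in [RLM].

**(Q1)** [C, W] Every Smale flow has a Lyapunov function.

**(Q2)** [BF; F1] Cut the manifold along one level surface for each edge of a Lyapunov graph. Let U be one of the pieces, with entrance boundary ∂⁺U and exit boundary ∂⁻U, and let νᵢ = dim Hᵢ(U,∂⁻U). For a singularity of index r, νᵣ = 1 and the other νᵢ vanish. For an attracting orbit, a repelling orbit and a subshift, (ν₀,ν₁,ν₂,ν₃) is (1,1,0,0), (0,0,1,1) and (0,k,k,0) respectively.

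## 2. Reformulation

A *saddle vertex* is one labelled by a singularity of index 1, a singularity of index 2, or a subshift. Put (p,q) = (1,0), (0,1) or (k,k) respectively.

Call L *admissible* if it satisfies conditions 1 and 4, and every saddle vertex has

$$1\le e^-\le p+1,\qquad 1\le e^+\le q+1 .$$

At singularities this is condition 2. At a saddle vertex, condition 4 lets us define

$$h=p+1-e^-+G^-=q+1-e^++G^+,\qquad d=h-G^+-G^- .$$

The upper bounds on e⁻ and e⁺ say that h ≥ G⁻ and h ≥ G⁺. Condition (I) consists of these bounds together with d ≤ 0. Condition (E) says d = 1, which implies the bounds. At a saddle singularity d equals −G⁻ or −G⁺, so d ≤ 0.

Put $\delta_v=\max(d,0)$ at a saddle vertex v and $\delta_v=0$ at sinks and sources, and let

$$D(L)=b_1(L)+\sum_v\delta_v .$$

Conditions 1–4 therefore say: *L is admissible, and either D(L) = 1, or D(L) = 0 and some weight is positive.* Since S²×S¹ has b₁ = 1 and has Heegaard splittings of every positive genus, Theorem 1 follows from the next statement.

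**Theorem 2.** *Let M be a closed connected orientable 3-manifold.*

(a) *If L is realized on M, then L is admissible and D(L) ≤ b₁(M), with equality if all weights are zero.*

(b) *Let L be admissible. Suppose that D(L) = 1 and M = S²×S¹, or that D(L) = 0 and M has a Heegaard splitting whose genus is the weight of some edge. Then L is realized on M.*

Taking M = S³ recovers the theorem of [R]: L is realized on S³ exactly when it is admissible and D(L) = 0.

## 3. Necessity

We prove Theorem 2(a). Cut M along level surfaces $F_e$, one for each edge, into connected pieces $U_v$. For $U=U_v$ consider the exact sequence

$$H_1(\partial^-U)\xrightarrow{\ \iota\ }H_1(U)\to H_1(U,\partial^-U)\to H_0(\partial^-U)\to H_0(U)\to H_0(U,\partial^-U)\to0 .$$

It shows that e⁻ = 0 exactly when ν₀ = 1, and that

$$b_1(U)-\operatorname{rank}\iota=\nu_1+1-e^--\nu_0. \tag{1}$$

In particular e⁻ ≤ ν₁+1. By duality dim Hᵢ(U,∂⁺U) = ν₃₋ᵢ. So likewise e⁺ = 0 exactly when ν₃ = 1, and e⁺ ≤ ν₂+1. Finally χ(U) = χ(∂U)/2 gives

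$$\sum_i(-1)^i\nu_i=(e^+-G^+)-(e^--G^-).$$

By (Q2), these facts say that L is admissible.

Let $c_v$ be the dimension of the cokernel of H₁(∂U) → H₁(U). The kernel of this map is Lagrangian for the intersection form ("half lives, half dies"). This has two consequences. First, $c_v=b_1(U)-G^+-G^-$. Second, ker ι is isotropic in H₁(∂⁻U), so rank ι ≥ G⁻. At a saddle vertex, (1) now gives b₁(U) ≥ h, that is, $c_v\ge d$. Hence $c_v\ge\delta_v$ at every vertex.

Next use the Mayer–Vietoris sequence

$$\bigoplus_eH_1(F_e)\to\bigoplus_vH_1(U_v)\to H_1(M)\to\bigoplus_eH_0(F_e)\to\bigoplus_vH_0(U_v).$$

The last map is the boundary map of the graph L, so its kernel has dimension b₁(L). The first map factors through $\bigoplus H_1(\partial U_v)$, so its cokernel has dimension at least $\sum c_v$. Therefore

$$b_1(M)\ \ge\ b_1(L)+\sum_v c_v\ \ge\ D(L).$$

Suppose all weights are zero. Then all $H_1(F_e)$ vanish, so the first inequality is an equality. Also ι = 0, and by condition 4 the sinks and sources are singularities. So (1) gives $c_v=d$ at saddle vertices and $c_v=0$ elsewhere. As $c_v\ge0$, this means $c_v=\delta_v$, and the second inequality is an equality too. ∎

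## 4. Cutting the manifold into blocks

The rest of the paper proves Theorem 2(b). This section contains no dynamics.

A *diagram* (Σ,α,β) is a closed connected orientable surface with two mutually transverse families of simple closed curves. The curves within each family are disjoint. They may be separating or inessential.

Attach 2-handles to Σ×[−1,1] along α×{−1} and β×{1}, without capping boundary spheres. The result is a cobordism U(Σ,α,β) = C⁻ ∪ C⁺, whose two halves meet along Σ. Its boundary ∂⁻ is on the α side and ∂⁺ is on the β side. It is unchanged by an isotopy of β. It is also unchanged by *stabilization*, which is connected sum of Σ with a torus carrying one α-curve and one β-curve that meet once.

Call a handlebody H ⊂ S³ *unknotted* if (S³,H) is a connected sum of g copies of (S³, standard solid torus), or if H is a ball. Unknotted handlebodies of equal genus are related by a diffeomorphism of S³, and their closed complements are again unknotted.

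**Lemma 3.** *Let v be a vertex of an admissible graph with $\delta_v\le1$. Put $M_v=S^3$ if $\delta_v=0$, and $M_v=S^2\times S^1$ otherwise. There is a block $U_v\subset M_v$ obtained by removing the interiors of disjoint handlebodies, called holes, with these properties.*

- *There is one hole for each edge at v, of genus equal to its weight.*
- *If $\delta_v=0$, every hole is unknotted, and the holes of any two outgoing edges are separated by a sphere.*
- *If v is a saddle vertex, then $U_v=U(\Sigma,\alpha,\beta)$ with p α-curves and q β-curves, all disjoint. The outgoing edges correspond to ∂⁻.*

*Proof.* For a sink or source take a ball or an unknotted solid torus, according to the label. By condition 4 the genus is correct.

For a saddle vertex, split S³ ⊂ ℝ⁴ into a lower and an upper ball along x₄ = 0. Each level sphere x₁ = const meets this splitting surface in a *level circle*, which bounds a level disc on each side. Take connected sums with h genus one Heegaard splittings, in small balls with disjoint x₁-ranges. Number these summands 1,…,h from left to right. This gives a Heegaard splitting V⁻ ∪ V⁺ with surface Σ. Choose curves as follows.

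- The family α consists of the meridians of the lower solid tori in the summands i > G⁻, and e⁻−1 level circles. The circles divide the first G⁻ summands into consecutive groups whose sizes are the outgoing weights.
- The family β consists of the meridians of the upper solid tori in the summands i ≤ h−G⁺, and e⁺−1 level circles. The circles divide the last G⁺ summands into consecutive groups whose sizes are the incoming weights.

All levels used are distinct and avoid the summands, and empty groups are allowed. There are h−G⁻+e⁻−1 = p α-curves, and similarly q β-curves.

Exactly $\delta_v$ summands satisfy G⁻ < i ≤ h−G⁺ and so carry two meridians. Take such a summand to be S²×S¹, with its two meridians parallel and disjoint. Take every other summand to be S³. Then all the curves are disjoint and $V^-\cup V^+=M_v$.

Let $U_v$ be a regular neighbourhood of the union of Σ, the α-discs in V⁻, and the β-discs in V⁺. The holes are the pieces of V⁻ and V⁺ cut along these discs. Cutting a solid torus along its meridian disc leaves a ball. So each hole is a ball joined to the solid tori of one group. It has the required genus, and it is unknotted when $M_v=S^3$. Any two lower holes are separated by the level sphere of an α-circle, since that sphere meets V⁻ only in its α-disc. ∎

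**Lemma 4.** *Under the hypotheses of Theorem 2(b), the blocks $U_v$ can be glued along their boundary components, as the edges of L prescribe, to give M.*

*Proof.* Let e be an edge at a vertex w with $\delta_w=0$, and let H be a handlebody whose genus is the weight of e. The union of $U_w$ and its holes other than the e-hole is an unknotted handlebody of this genus. Identifying it with H *fills* H with $U_w$, and leaves new holes inside H for the other edges at w. If H is unknotted in S³, make the identification by a diffeomorphism of S³. The new holes are then unknotted too. This step can be repeated along any tree.

*Case 1: D(L) = 0.* Then L is a tree. Regard the two sides of the given Heegaard splitting as holes, and fill them along the two branches of L at the given edge.

*Case 2: L is a tree and $\delta_v=1$ for some v.* Start with $U_v\subset S^2\times S^1$ and fill its holes along the branches at v.

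*Case 3: b₁(L) = 1.* The cycle is not oriented, so it has a vertex v whose two cycle edges e₁, e₂ are both outgoing. Start with $U_v\subset S^3$ and fill along the tree L−e₁. Two unknotted holes of equal genus remain. One is the e₁-hole H of $U_v$. The other, H′, lies inside the e₂-hole of $U_v$.

By Lemma 3 a sphere separates H from H′. So the union of the blocks is V # V′, where the handlebodies V and V′ are the closed complements of H and H′. Glue ∂V to ∂V′ by a map for which V ∪ V′ = S³. The result is S³ with two balls removed and the two boundary spheres identified, so it is an S²-bundle over S¹. If it is not orientable, compose the gluing map with an orientation-reversing diffeomorphism of V. We obtain S²×S¹. ∎

## 5. A flow on each block

We give each $U_v$ a smooth vector field that enters along ∂⁺, leaves along ∂⁻, and has the label of v as its maximal invariant set $\Lambda_v$. For sinks and sources use the standard fields on the ball and the solid torus.

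### Model handles

On ℝ³ let

$$\xi=x\,\partial_x-y\,\partial_y+(z^2-1)\,\partial_z .$$

Its singularities are (0,0,1), of index 2, and (0,0,−1), of index 1. Let Ω be a smooth convex disc in the (x,z)-plane, symmetric about x = 0 and about z = 1, whose boundary contains [−1,1]×{0,2}. Put

$$Z^+=\{(x,z)\in\Omega,\ |y|\le1\},\qquad Z^-=\{(y,-z)\in\Omega,\ |x|\le1\}.$$

These handles meet in the square Q = [−1,1]²×{0}, and their union contains the box [−1,1]²×[−2,2].

The field enters Z⁺ through the faces |y| = 1 and leaves through the annulus B⁺ where (x,z) ∈ ∂Ω. The map (x,y,z) ↦ (y,x,−z) exchanges the handles and reverses ξ. So the field enters Z⁻ through the corresponding annulus B⁻ and leaves through the faces |x| = 1.

Given a diagram, choose embeddings $\varphi_i^+:B^+\to\Sigma$ onto disjoint neighbourhoods of the βᵢ, and $\varphi_j^-:B^-\to\Sigma$ onto disjoint neighbourhoods of the αⱼ. Attach copies $Z_i^+$ and $Z_j^-$ of the handles by these maps. The usual gradient-like field of a handle attachment [M, §3] equals ξ on the handles and crosses Σ from C⁺ to C⁻. It has this property:

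(∗) *A point of C⁺ outside the $Z_i^+$ flows backward to ∂⁺ without meeting them. A point of C⁻ outside the $Z_j^-$ flows forward to ∂⁻ without meeting them.*

Here is the construction for C⁺; that for C⁻ is symmetric. Give Σ×(−∞,0] the field ∂ₜ. The union of the backward ξ-orbits of Z⁺ consists of the line {x = 0, z = 1} and a flow box B⁺×(−∞,0]. Glue in one copy of this union for each i, using $\varphi_i^+\times\mathrm{id}$. Form a surface from Σ by replacing the attaching annuli with the faces |y| = 1. Its backward orbits sweep out everything outside the handles. Push it backward, round its corners, and cut along it to get C⁺. We join C⁺ to C⁻ using flow collars of Σ, so the field is smooth.

If the diagram has a single curve, the maximal invariant set is one singularity of index 1 or 2. This settles the saddle singularities.

### Cancellation

**Lemma 5.** *Suppose a diagram has m curves in each family and $|\beta_i\cap\alpha_j|=(I+N)_{ij}$, where N is non-negative and irreducible. Then U(Σ,α,β) carries a field, entering along ∂⁺ and leaving along ∂⁻, whose maximal invariant set Λ is hyperbolic and is the suspended subshift of N.*

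*Moreover, Λ has a cross-section made of squares in which the local stable and unstable manifolds are vertical and horizontal segments. The coordinates of the points of Λ in these squares lie in a set K ⊂ ℝ of upper box dimension at most 1/3.*

*Proof.* Mark one point of βᵢ ∩ αᵢ for each i. Regard each unmarked crossing c ∈ βᵢ ∩ αⱼ as an edge i → j. This gives the directed graph of N. Let n be its number of edges.

*Attaching maps.* Choose the annuli so that they meet in one square at each crossing, with the following transition maps $(\varphi_j^-)^{-1}\varphi_i^+$.

- At a marked crossing, the transition is the identity of Q.
- At an unmarked crossing c, it is $(x,y,2)\mapsto(\lambda_c(x),\mu_c(y),-2)$. Here $\lambda_c:I_c\to[-1,1]$ and $\mu_c:[-1,1]\to J_c$ are affine bijections, and $I_c,J_c\subset(-\frac12,\frac12)$ are closed intervals of length at most n⁻³.

To arrange this, take coordinate squares at the crossings with the curves as axes, and extend them to product annuli. Fix the directions of the two factors of each annulus at its marked crossing. What remains is to parametrize each core circle, and this can be prescribed on disjoint arcs taken in cyclic order.

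Now $Z_i=Z_i^+\cup Z_i^-$ carries the coordinates of Z⁺ ∪ Z⁻, and the open box (−1,1)²×(−2,2) is a smooth chart.

*The field.* In each box replace ξ by

$$\xi+\rho(x,y)\,\sigma(z)\,\partial_z .$$

Here ρ, σ ≥ 0 are smooth with compact supports in (−1,1)² and (−2,2), ρ = 1 on [−½,½]², and σ = 2 on [−1,1].

We still have ẋ = x and ẏ = −y throughout Zᵢ. In the *core* |x|,|y| ≤ ½ we have ż = z²−1+σ(z) > 0. So an orbit that stays in the core runs from (x,y,−2) to (κx, y/κ, 2) in a fixed time T, where κ = exp T > 1.

*The invariant set.* Property (∗) still holds. Hence an orbit in Λ stays in the handles, and meets Σ only in the crossing squares. It can therefore leave Zᵢ only through a strip $I_c\times[-1,1]\times\{2\}$, and enter only through a strip $[-1,1]\times J_c\times\{-2\}$.

Consider one stay of this orbit in Zᵢ. If the stay ends, then |x| < ½ at the exit, and so at all earlier times of the stay. If it never ends, then x = 0, because ẋ = x and Zᵢ is bounded. The same argument in backward time gives |y| < ½. Thus the orbit lies in the cores, and crosses each one it visits in time T.

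The squares Rᵢ = [−½,½]²×{−2} therefore form a cross-section of Λ. An edge c: i → j gives the branch

$$(x,y)\mapsto\big(\lambda_c(\kappa x),\ \mu_c(y/\kappa)\big)$$

of the return map. It takes a full vertical strip of Rᵢ affinely onto a full horizontal strip of Rⱼ. It expands x and contracts y by factors of at least 2n³. Distinct edges have disjoint domains and disjoint images.

This is a linear horseshoe. Its invariant set is hyperbolic, and itineraries conjugate it to the shift on bi-infinite paths in the graph of N.

Finally, each of the at most $n^j$ forward itineraries of length j confines x to an interval of length at most $(2n^3)^{-j}$. Backward itineraries do the same for y. So K has upper box dimension at most log n / log(2n³) ≤ 1/3. ∎

### Obtaining the right matrix

Two matrices are *flow equivalent* if their suspended subshifts are topologically equivalent.

**Lemma 6** (Franks). *Let A be irreducible, with k as above. For some m ≥ k, A is flow equivalent to an irreducible m×m matrix N with*

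$$I+N\equiv\Delta:=\operatorname{diag}(0_k,I_{m-k})\pmod 2 .$$

*If m ≥ 2, all entries of N can be made arbitrarily large with m fixed.*

*Proof.* We use two operations on the directed graph of A.

(i) Delete a vertex that has no loop, replacing each path of length two through it by an edge. This replaces A−I by its Schur complement at a diagonal entry −1.

(ii) Replace one edge i → j, where i ≠ j, by one edge i → l for each edge j → l. This adds row j of A−I to row i. Reversing arrows gives the corresponding column operation.

Each operation only regroups bi-infinite paths into words of length one or two, so it is a flow equivalence. Neither changes k.

Apply (i) until every vertex has a loop, and let m be the number of vertices left. If m = 1 we are done.

Otherwise B = A−I is now non-negative and irreducible, and (ii) never decreases an entry. If $B_{ij}>0$ and $B_{jl}>0$ with i ≠ j, then (ii) makes $B_{il}>0$. So we can make all entries positive, after which every row and column addition is allowed. These additions reduce B to Δ modulo 2. Repeatedly adding twice one row to another then makes all entries large. ∎

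Now let v be a subshift vertex. Its diagram from Lemma 3 has k curves in each family, all disjoint. Stabilize it m−k times, so that its intersection matrix is Δ.

Next isotope β so that every βᵢ crosses every αⱼ. This is possible because Σ is connected, so an isotopy can carry m² chosen points of β to m² chosen points of α. If m = 1, do this with at most two crossings, using one finger move if the curves are disjoint. The intersection matrix is still Δ modulo 2.

By Lemma 6 we can choose N so that I+N exceeds the intersection matrix by a non-negative even number in each entry. For m = 1 this holds because 1+N ≥ 2. A small zigzag of βᵢ at a crossing with αⱼ raises that entry by 2 and changes no other. So we can make the intersection matrix exactly I+N.

None of these moves changes $U_v$, and Lemma 5 supplies its field.

## 6. Assembling the flow

Glue the blocks as in Lemma 4, using flow collars so that the fields fit smoothly. We may change the gluing maps by isotopies without changing M. Choose distinct numbers $s_v$ that decrease along the edges of L.

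### Transversality

For a closed surface F, let PF be the 3-manifold of its tangent lines. Call a subset of PF *thin* if it is a countable union of sets of upper box dimension at most 4/3.

**Lemma 7.** *If X, Y ⊂ PF are thin, some diffeomorphism ψ of F isotopic to the identity satisfies Dψ(X) ∩ Y = ∅.*

*Proof.* Vector fields on F induce fields on PF that span every tangent space; fields that are affine in a chart suffice. By compactness, finitely many of them, say n, span everywhere. For t ∈ ℝⁿ let ψₜ be the composition of their flows for times t₁,…,tₙ.

For t in a small ball, the map (t,ℓ) ↦ (ℓ, Dψₜℓ) is a submersion into PF×PF, with fibres of dimension n−3. The preimage of X×Y is thus a countable union of sets of upper box dimension at most 8/3+n−3 < n. Its projection to ℝⁿ has measure zero. Take t in the ball and outside this projection. ∎

Attach the blocks in order of decreasing $s_v$. Suppose we are attaching $U_w$ along an entrance component F. Let X ⊂ PF consist of the lines that contain $T_a(W^u\cap F)$, for some unstable manifold $W^u$ coming from the earlier blocks and some $a\in W^u\cap F$. Define Y in the same way from the stable manifolds of $\Lambda_w$ in $U_w$.

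Both sets are thin:

- Attractors and repellers contribute nothing, since their basins are open.
- A saddle singularity meets F, through its invariant manifold, in points or curves. Each gives a smooth curve in PF.
- For a subshift, the curves in F are covered by the images of the segments of Lemma 5 under countably many smooth local holonomy maps of the flow. Their tangent lines therefore lie in countably many smooth images of K×[0,1].

Change the gluing map along each such F by Lemma 7. Then at a point of $W^u\cap W^s\cap F$, no line contains the tangent spaces of both $W^u\cap F$ and $W^s\cap F$. So these spaces span the tangent plane of F. Both manifolds also contain the flow direction, so they are transverse along the whole orbit.

Every orbit running from another $\Lambda_v$ to $\Lambda_w$ crosses one of these surfaces F. It lies in the blocks attached so far, so later steps do not affect it. An orbit running from $\Lambda_w$ to itself never leaves $U_w$. It thus lies in $\Lambda_w$, where transversality follows from hyperbolicity.

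### The basic sets and the graph

For each c, the union of the blocks with $s_v\le c$ is a trapping region. So no orbit that crosses a gluing surface is chain recurrent. Every other orbit lies in some $\Lambda_v$, and each $\Lambda_v$ is transitive, hyperbolic and at most one-dimensional. We therefore have a Smale flow whose basic sets are the $\Lambda_v$.

Let f₀ be a Lyapunov function, given by (Q1). Choose disjoint thin flow collars of the gluing surfaces. Let s be a smooth function that equals $s_v$ on $U_v$ outside the collars, and is a non-increasing function of flow time in each collar. For small ε > 0, the function f = s+εf₀ is a Lyapunov function.

In the collar of an edge v → w, each flow segment meets the level $f=(s_v+s_w)/2$ exactly once. So the collar contains a level component parallel to the gluing surface. These components cut M into connected pieces arranged according to L, each containing exactly one basic set.

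The corresponding points cut the Lyapunov graph of f into pieces with one vertex each. Since that graph has no loops, each of its edges contains exactly one of these points. The graph is therefore L, with the prescribed orientations, weights and labels. This proves Theorem 2(b), and with it Theorem 1. ∎
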